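\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{$q$-analogues of the unramified Painlev\'e-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a $q$-analogue of the isomonodromic deformation equations of every simple linear differential system on the Riemann sphere with unramified, non-resonant singularities.
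The associated $q$-difference system has the same rank and the same number of accessory parameters, and we determine its spectral type.
The flow of each time variable, including the higher irregular times, is the continuous limit of a fixed connection-preserving deformation, and the solutions converge.
We also show that non-Fuchsian $q$-difference systems of arbitrary spectral type, together with their deformation equations, are degenerations of Fuchsian ones.
Kawakami's $q$-matrix fifth Painlev\'e system is one instance of both results.
\end{abstract}

\section{Introduction}

The six Painlev\'e equations govern isomonodromic deformations of linear differential systems of rank two.
Jimbo, Miwa and Ueno \cite{JMU} extended this picture to any rank and to poles of any order.
The resulting Painlev\'e-type equations are organized by the spectral type of the linear system.
For example, unramified linear systems give 22 equations with four-dimensional phase space \cite{KNS}.

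In dimension two, the differential equations are limits of discrete ones \cite{Sa01}.
Jimbo and Sakai \cite{JS} obtained $q$-$P_{\mathrm{VI}}$ from a connection-preserving deformation, and Murata \cite{Mu} gave Lax forms of its degenerations.
In higher dimensions, $q$-analogues have been found one family at a time: for the Garnier system \cite{Sa05}, the Fuji-Suzuki-Tsuda system \cite{Sz,Ts}, the Sasano system \cite{Mas} and the matrix $P_{\mathrm{VI}}$ \cite{K20}.
For continuous limits to Schlesinger systems see \cite{Bor,Dr}.

Kawakami \cite{K23} defined spectral types of non-Fuchsian $q$-difference systems and established two facts about the type $[m,m;\,m-1,1,(m);\,m,m,m]$.
Its deformation equation, the $q$-matrix $P_{\mathrm V}$, is a degeneration of the $q$-matrix $P_{\mathrm{VI}}$.
Its continuous limit is the matrix $P_{\mathrm V}$, whose linear system has an irregular point of Poincar\'e rank one.

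Since then, Bobrova has obtained non-commutative versions of the lower $q$-Painlev\'e equations by coalescence \cite{Bob25} and a non-commutative $q$-$P_{\mathrm{VI}}$ hierarchy \cite{Bob26}.
Lin, Tang and Xu \cite{LTX} proved convergence as $q\to1$ for the deformations of $q$-analogues of $Y'=(U+\Phi/x)Y$, again in Poincar\'e rank one.
The most general framework is that of Rains \cite{Ra}, in which moduli spaces of difference and differential equations are moduli spaces of sheaves on non-commutative surfaces.
In his introduction Rains points out that continuous isomonodromy ought to be a limit of discrete isomonodromy, as it is for the Painlev\'e equations, and lists this as unexplained.

The aim of this paper is to prove both of Kawakami's statements for arbitrary spectral types.
\begin{itemize}
\item \emph{Continuous limit} (Theorem~\ref{thm:limit}, the main result).
Take a differential system of any rank, with any number of unramified non-resonant poles of any orders and with any multiplicities.
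It is a limit of $q$-difference systems of the same rank and with phase space of the same dimension.
For each time variable there is a connection-preserving deformation, given by an integer vector independent of $q$, whose iterates converge to the isomonodromic flow.
These deformations commute.
\item \emph{Degeneration} (Theorem~\ref{thm:deg}).
A non-Fuchsian $q$-difference system of any spectral type is a limit of Fuchsian systems of an explicit spectral type, with the same rank, degree and dimension.
Its deformation equations are limits of theirs.
\end{itemize}
The first result settles the point raised by Rains for unramified non-resonant systems on $\mathbb P^1$.
It gives $q$-analogues of all 22 equations of \cite{KNS}, and of their counterparts in every dimension.
Concerning the second, Rains's theory already places such moduli spaces in families.
What we add is the explicit Fuchsian type and a direct proof that the deformation equations converge.

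Several ingredients are borrowed.
The way we split a pole is the unfolding of Oshima \cite{Os} and Hiroe \cite{Hi}.
Approximating a flow by multiplication with linear factors is the idea of Miwa's shifts \cite{Mi}.
Sending a zero of the determinant to infinity occurs in \cite{Mu,K23}, and for Lax matrices of any rank in \cite{FPT}.
The smoothness proof uses the familiar trace duality for moment maps.
The new points are a local normal form which is uniform through both limits, and a choice of zeros for which finite differences of shifts isolate each higher time.

We do not treat ramified singularities, fractional slopes or non-diagonalizable formal monodromy.
Our results are local near an arbitrary simple system.
The non-linear equations are obtained as holomorphic maps defined by a Lax pair, not in closed coordinates such as those of \cite{K23}.

Section~\ref{sec:linear} contains the local theory, and Section~\ref{sec:family} constructs families of phase spaces.
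Degenerations are treated in Section~\ref{sec:deg} and continuous limits in Section~\ref{sec:limit}.
The appendix recalls the isomonodromic deformation equations and fixes the notation for them.

\section{Linear $q$-difference systems}\label{sec:linear}

We write $f^\sigma(x)=f(qx)$ and $k_+=\max(k,0)$. All matrices are $n\times n$.

\subsection{Spectral types and translations}\label{sec:types}

Let $0<|q|<1$ and consider
\[
Y(qx)=A(x)Y(x),\qquad A(x)=A_0+A_1x+\cdots+A_Nx^N .
\]
As in \cite{K23}, we assume that gauge transformations by invertible formal power series in $x$ and in $1/x$ bring $A$ to the normal forms
\begin{equation}\label{eq:FNF}
\bigoplus_i\theta_ix^{r_i}I_{m_i}\quad(x=0),\qquad
\bigoplus_j\kappa_jx^{N-s_j}I_{m'_j}\quad(x=\infty).
\end{equation}
Here $\theta_i,\kappa_j\neq0$, and the slopes $r_i,s_j$ are non-negative integers.
The system is \emph{Fuchsian} if all slopes vanish.
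The \emph{data} of $A$ are \eqref{eq:FNF} and the exponents of the Smith form at the zeros $\alpha\in\C^*$ of $\det A$.
We impose the following non-resonance condition.
\begin{itemize}
\item[(N)] If $i\ne j$ and $r_i=r_j$, then $\theta_i/\theta_j\notin q^{\Z}$, and likewise at $\infty$.
Distinct zeros $\alpha$ lie on distinct spirals $\alpha q^{\Z}$.
\end{itemize}
The spectral type $[S_0;S_\infty;S_{\rm div}]$ is defined as follows \cite{SY,K23}.
$S_0$ lists the $m_i$, each enclosed in $r_i$ pairs of parentheses, and $S_\infty$ is formed from $m'_j,s_j$ in the same way.
$S_{\rm div}$ lists, for each zero, the partition conjugate to its Smith exponents.
If $\mu$ of these exponents are $1$ and the others are $0$, the entry is $\mu$, and we speak of a \emph{zero of size $\mu$}.

Let $\mathbf n=(n_i,n'_j,n_\alpha)$ be an integer vector.
Suppose that a rational matrix $R$ is such that $\tilde A=R^\sigma AR^{-1}$ has the data of $A$ shifted by
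\[
\theta_i\mapsto q^{n_i}\theta_i,\qquad \kappa_j\mapsto q^{n'_j}\kappa_j,\qquad \alpha\mapsto q^{-n_\alpha}\alpha .
\]
We then say that the \emph{translation} $T_{\mathbf n}$ is defined at $A$, and put $T_{\mathbf n}A=\tilde A$.
The deformation equation $\tilde AR=R^\sigma A$ is the compatibility condition of $Y^\sigma=AY$ and $\tilde Y=RY$.
These are the connection-preserving deformations of \cite{JS,K20,K23}.

\begin{lem}\label{lem:rigid}
Let $Q^\sigma A'=A''Q$ with $\det Q\not\equiv0$.
\begin{enumerate}
\item[(i)] Suppose that $Q$ is meromorphic at $0$, and that $A',A''$ have the same normal form there, satisfying {\rm(N)}.
Then $Q$ is holomorphic and invertible at $0$. The same holds at $\infty$.
\item[(ii)] Suppose that $Q$ is rational, and that $A',A''$ are holomorphic and invertible at $q^j\alpha$ for all $j\neq0$.
Then $Q$ is holomorphic and invertible on $\alpha q^{\Z}$.
\end{enumerate}
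\end{lem}

\begin{proof}
(i) In the normal form, $Q$ becomes a Laurent series $S$ with blocks satisfying $S_{ij}^\sigma\theta_jx^{r_j}=\theta_ix^{r_i}S_{ij}$.
By (N), $S$ is constant and block diagonal.
(ii) The claim holds at $q^j\alpha$ for large $|j|$.
For $j\ne0$ it holds at $q^j\alpha$ if and only if it holds at $q^{j+1}\alpha$.
\end{proof}

Thus a rational gauge transformation between systems with the same data is constant.
Hence $T_{\mathbf n}A$ is unique once $R$ is normalized at one point, and translations commute wherever they are defined.

\subsection{Local models}

We treat the two limits together.
Put $\ep=q-1$ and $\partial f=(f^\sigma-f)/\ep$, which means $x\,df/dx$ when $\ep=0$.
We write a system as
\[
\partial Y=BY,\qquad A=I+\ep B,
\]
with $B$ rational.
The gauge transformation $Y\mapsto RY$ replaces $B$ by $R[B]=(R^\sigma B+\partial R)R^{-1}$.
We call $B$ \emph{simple} if the only constant matrices commuting with it are the scalars.
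Irreducible systems are simple.

Let $\tau$ run over a germ $(\cT,\tau^\circ)$ of a complex manifold. We are always in one of two cases:
\begin{itemize}
\item[(D)] $q$ is constant and $0<|q|<1$;
\item[(C)] $q$ is a non-constant holomorphic function of $\tau$, and $q(\tau^\circ)=1$.
\end{itemize}
Fix a finite set $\Sigma\subset\mathbb P^1$ containing $0$ and $\infty$, and disjoint discs $D_a$ around its points.
Discs and parameter domains are shrunk whenever necessary.
At $a\in\Sigma$ put $z=x-a$, or $z=1/x$ if $a=\infty$.
Put $\varpi=z$ if $a\in\{0,\infty\}$, and $\varpi=1$ otherwise.

Let $\cO_a$ be the ring of holomorphic germs in $(x,\tau)$ at $(a,\tau^\circ)$, and let $\g=M_n(\cO_a)$.
A germ $f$ has \emph{order} $k$ if its restriction to $\tau=\tau^\circ$ vanishes to order exactly $k<\infty$ at $a$.
By Weierstrass division, $\cO_a/(f)$ is then free over the functions of $\tau$, with basis $1,\dots,z^{k-1}$.

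A \emph{local model} at $a$ is a matrix $\Lambda=I+\ep\lambda$, with $\lambda=\bigoplus_i\lambda_iI_{m_i}$ meromorphic and $\Lambda_i=1+\ep\lambda_i$, such that the following hold.
\begin{itemize}
\item[(M1)] There is a germ $\pi$ of finite order such that each $\pi\lambda_i$ is holomorphic and each $\pi\Lambda_i$ has finite order.
\item[(M2)] For $i\ne j$, the function $\chi_{ij}=\varpi\Lambda_j/(\lambda_i-\lambda_j)$ is holomorphic, of finite order $k_{ij}$.
\end{itemize}
We put $d_a=\sum_{i\neq j}m_im_jk_{ij}$, and add a subscript $a$ to other objects when needed.
For a collection $(\Lambda_a)_{a\in\Sigma}$ we require the Fuchs relation in the following form.
\begin{itemize}
\item[(F)] For each $\tau$ with $\ep\ne0$ there is a rational function $f$ without zeros or poles outside the discs, such that $f/\det\Lambda_a$ is holomorphic and nowhere zero on $D_a$, and equals $1$ at $a$ for $a=0,\infty$.
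\end{itemize}

Let $(\mathcal P,s^\circ)\to(\cT,\tau^\circ)$ be a map of germs of manifolds, and let $\cO_a$ now refer to the variables $(x,s)$.
A \emph{family of type $\Lambda$} is a rational matrix $B(x;s)$ with two properties.
Outside the discs, $B$ is holomorphic in $(x,s)$ and $A$ is invertible.
At each $a\in\Sigma$ there is a \emph{frame}, that is, $V\in GL_n(\cO_a)$ with
\begin{equation}\label{eq:frame}
V^{-1}BV=\lambda+\varpi W\Lambda,\qquad W\in\g,\qquad I+\ep\varpi W\in GL_n(\cO_a).
\end{equation}
For $\ep\neq0$ the equation reads $V^{-1}AV=(I+\ep\varpi W)\Lambda$.

The basic examples, in case (D) with $\cT$ a point, are the \emph{monomial models}.
At $a\in\C^*$ they are $\Lambda_i=z^{\nu_i}$ with distinct $\nu_i$.
Here a frame exists exactly when the $\nu_i$ are the Smith exponents, and $k_{ij}=(\nu_j-\nu_i)_+$.
At $0$ and $\infty$ they are distinct monomials $\Lambda_i=\theta_iz^{r_i}$, and $k_{ij}=1+(r_j-r_i)_+$.

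For $S\in\g$ let $S^\natural$ be the matrix with blocks $S_{ij}/\chi_{ij}$ for $i\neq j$ and with zero diagonal blocks.
Put $\cS=\{S\in\g\mid S^\natural\in\g\}$.

\begin{lem}\label{lem:frames}
Let $V$ be a frame, $C=V^{-1}BV$ and $S\in\g$.
Then $[C,S]\in\varpi\g\Lambda$ if and only if $S\in\cS$.
The frames of $B$ are the matrices $VS$ with $S\in\cS$ invertible.
\end{lem}

\begin{proof}
We have $[\lambda,S]=\varpi S^\natural\Lambda$, and hence $\Lambda S=(S+\ep\varpi S^\natural)\Lambda$. This gives
\begin{equation}\label{eq:key}
CS-S\lambda=\varpi\{(I+\ep\varpi W)S^\natural+WS\}\Lambda .
\end{equation}
The expression in braces is holomorphic if and only if $S\in\cS$.
Now use $[C,S]=CS-S\lambda-\varpi SW\Lambda$ and $S^{-1}CS-\lambda=S^{-1}(CS-S\lambda)$.
The last condition in \eqref{eq:frame} does not depend on the frame, since $\det(I+\ep\varpi W)=\det A/\det\Lambda$.
\end{proof}

\subsection{Normal form in families}

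In this subsection $a$ is arbitrary in case (C), and $a\in\{0,\infty\}$ in case (D).
Then $\sigma$ acts on $\cO_a$, $\partial\cO_a\subset\varpi\cO_a$, and $\ep\varpi$ vanishes at $(a,\tau^\circ)$.
At $\tau^\circ$ we have $\varpi^{-1}\partial z^{\nu+1}=\gamma_\nu z^\nu+O(z^{\nu+1})$ for $\nu\ge0$, with $\gamma_\nu\ne0$.
Explicitly, $\gamma_\nu=(\nu+1)a$ for $a\in\C^*$.
For $a=0,\infty$ we have $\gamma_\nu=(q^{\pm(\nu+1)}-1)/\ep$, which means $\pm(\nu+1)$ in case (C).

We call the model \emph{non-resonant} if
\[
k_{ij}\ge1,\qquad \gamma_\nu\,\frac{d\chi_{ij}}{dz}(a,\tau^\circ)\neq1\qquad(i\ne j,\ \nu\geq0).
\]
For monomial models this follows from (N).

For any $V\in GL_n(\cO_a)$ one has
\begin{equation}\label{eq:twist}
V^\sigma\,(V^{-1}[B]-\lambda)=BV-V\lambda-(\partial V)\Lambda .
\end{equation}
So $V$ is a frame if and only if $V^{-1}[B]\in\lambda+\varpi\g\Lambda$.

\begin{lem}\label{lem:NF}
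Let $\Lambda$ be non-resonant, let $B$ have a frame, and let $\varphi\in\cO_a$ have order $p$.
Then there is a frame $V$ with
\[
V^{-1}[B]\in\lambda+\varpi\varphi\,\g\Lambda .
\]
At $s=s^\circ$ there is a formal series $\hat V=V(I+O(z^{p+1}))$ with $\hat V^{-1}[B]=\lambda$.
\end{lem}

\begin{proof}
After a gauge transformation by a frame, we may assume $B=\lambda+\varpi W\Lambda$.
For $S\in\cS$ invertible, \eqref{eq:key} and \eqref{eq:twist} give
\[
S^\sigma(S^{-1}[B]-\lambda)=\varpi\mathcal L(S)\Lambda,\qquad
\mathcal L(S)=(I+\ep\varpi W)S^\natural+WS-\varpi^{-1}\partial S .
\]
Take $S=I+X$ with $X_{ij}=\chi_{ij}Z_{ij}$ for $i\ne j$ and $X_{ii}=zZ_{ii}$, where $Z$ is a polynomial in $z$ of degree less than $p$.
We must solve $\mathcal L(X)\equiv-W\pmod\varphi$.
This is a square linear system for the coefficients of $Z$, holomorphic in $s$.

At $s^\circ$ the system is triangular.
Indeed, for $Z=z^\nu Z_\nu$, the matrix $\mathcal L(X)$ is $O(z^\nu)$, and its coefficient of $z^\nu$ has blocks
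\[
\Bigl(1-\gamma_\nu\frac{d\chi_{ij}}{dz}(a,\tau^\circ)\Bigr)(Z_\nu)_{ij}\quad(i\ne j),\qquad -\gamma_\nu(Z_\nu)_{ii}.
\]
All the scalar factors are non-zero, so the system is uniquely solvable near $s^\circ$.
Since $X$ vanishes at $(a,s^\circ)$, $S$ is invertible.
Continuing the recursion at $s^\circ$ for $\nu\geq p$ gives $\hat V$.
\end{proof}

Conversely, a long enough truncation of such a $\hat V$ is a frame.
So for a single non-resonant system, having a frame is the same as having the formal normal form $\Lambda$.

\begin{lem}\label{lem:gauge}
Let $M=\bigoplus M_iI_{m_i}$, where each $M_i$ is a quotient of germs of finite order.
Suppose that $\tilde\lambda=M[\lambda]$ defines a local model $\tilde\Lambda=M^\sigma\Lambda M^{-1}$.
Choose $\varphi$ so that all $\varphi M_i^\sigma/M_j^\sigma$ are holomorphic, and take $V$ as in Lemma~\ref{lem:NF}.
If $\tilde V=RVM^{-1}$ belongs to $GL_n(\cO_a)$, then $\tilde V$ is a frame of $R[B]$ for $\tilde\Lambda$.
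\end{lem}

\begin{proof}
Write $V^{-1}[B]=\lambda+\varpi\varphi W\Lambda$. Then
\[
\tilde V^{-1}[R[B]]=M[V^{-1}[B]]=\tilde\lambda+\varpi\varphi M^\sigma W(M^\sigma)^{-1}\tilde\Lambda\in\tilde\lambda+\varpi\g\tilde\Lambda .\qedhere
\]
\end{proof}

\section{Families of phase spaces}\label{sec:family}

\begin{prop}\label{prop:family}
Let $(\Lambda_a)_{a\in\Sigma}$ be local models satisfying {\rm(F)}, and let $B^\circ$ be a simple system of type $\Lambda(\tau^\circ)$.
Put $d=\sum_ad_a-n^2+1$.
There is a family $B(x;\tau,\xi)$ of type $\Lambda$ over $\cN=\cT\times(\C^d,\xi^\circ)$, with central member $B^\circ$, having the following properties.
\begin{enumerate}
\item[(i)] The components of $\xi$ are linear functions of the values of $B$ at finitely many points outside the discs.
\item[(ii)] Every family of type $\Lambda$ with central member $B^\circ$ is the pull-back of this one by a unique holomorphic map $\mathcal P\to\cN$ over $\cT$.
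\end{enumerate}
\end{prop}

\begin{proof}
Fix frames $V_a^\circ$ of $B^\circ$ and put $C_a=(V^\circ_a)^{-1}B^\circ V^\circ_a$.
Let $\cX_a$ be the space of matrices $X$ with $X_{ii}=0$ whose blocks $X_{ij}$ are polynomials in $z$ of degree less than $k_{ij}$.
It has dimension $d_a$ and is complementary to $\cS$ in $\g$.
Let $E_\tau$ be the space of rational matrices $B$ which are holomorphic outside the discs and such that each $\pi_aB$ is holomorphic on $D_a$.
Its dimension is $n^2(p+1)$, where $p$ is the sum of the orders of the $\pi_a$.

\emph{The equations.}
For unknowns $B\in E_\tau$, $X_a\in\cX_a$ and $u\in\C$, put $V_a=V_a^\circ(I+X_a)$ and consider
\begin{equation}\label{eq:system}
V_a^{-1}BV_a-\lambda_a-u_a\Lambda_a=0\quad\text{in }\ \pi_a^{-1}\g/\varpi\g\Lambda_a\qquad(a\in\Sigma).
\end{equation}
Here $u_0=u$, and $u_a=0$ for $a\neq0$.
By Weierstrass division these are finitely many holomorphic equations.
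The function $\det A^\circ$ has as many zeros as poles, so $\sum_{a,i}m_i\operatorname{ord}(\pi_a\Lambda_{a,i})=np$.
Hence there are $n^2(p+2)$ equations.

\emph{The linearization is onto.}
At $(\tau^\circ,B^\circ,0,0)$, the differential in the unknowns has components
\[
(V_a^\circ)^{-1}\dot BV_a^\circ+[C_a,\dot X_a]-\dot u_a\Lambda_a .
\]
By Lemma~\ref{lem:frames}, its image does not change if $\dot X_a$ runs over all of $\g$.
Since $\varpi\,dx/x$ has neither a zero nor a pole at $a$, every linear form on the target can be written as
\[
(F_a)_a\longmapsto\sum_a\operatorname{Res}_a\tr(Y_aF_a)\frac{dx}x,\qquad \Lambda_aY_a\in\g .
\]
The meromorphic germ $Y_a$ matters only modulo $\varpi\pi_a\g$.
Suppose that this form kills the image.

It kills the terms with $\dot B$.
By Serre duality we may therefore take $Y_a=(V_a^\circ)^{-1}YV_a^\circ$, with $Y$ rational and holomorphic outside $\Sigma$.
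By \eqref{eq:frame}, $A^\circ Y$ is holomorphic at each $a$, so it is a constant matrix.

It kills the terms with $\dot X_a$, so $[Y,B^\circ]\in\varpi\g$ at each $a$.
Thus $[Y,B^\circ]$ is holomorphic on $\mathbb P^1$ and vanishes at $0$, and so it is zero.
Hence $A^\circ Y$ commutes with $B^\circ$, and $A^\circ Y=cI$ by simplicity.

Finally, the value of the form in the direction $\dot u=1$ is $-\tr(\Lambda_0Y_0)(0)=-nc$.
So $c=0$ and $Y=0$.

The solutions of \eqref{eq:system} therefore form a manifold $\cN$ which submerses onto $\cT$.
Its fibres have dimension $n^2(p+1)+\sum d_a+1-n^2(p+2)=d$.

\emph{The unknown $u$ vanishes.}
At a point of $\cN$ with $\ep\ne0$, take $f$ as in (F).
The function $\det A/f$ has no zeros or poles.
It equals $1$ at $\infty$ and $(1+\ep u)^n$ at $0$.
As $u$ is small, $u=0$.
Such points are dense, so $u\equiv0$ and $B$ is a family of type $\Lambda$.

\emph{Proof of (i).}
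If a tangent vector to the central fibre has $\dot B=0$, then $[C_a,\dot X_a]\in\varpi\g\Lambda_a$.
By Lemma~\ref{lem:frames}, $\dot X_a\in\cS\cap\cX_a=0$.
So $B$ immerses the fibre, and coordinates $\xi$ can be chosen as stated.

\emph{Proof of (ii).}
Let $V_a$ be frames of the given family.
Every element of $\cS$ at $s^\circ$ extends to an element of $\cS$ over $\mathcal P$.
So by Lemma~\ref{lem:frames} we may assume that $V_a=V_a^\circ$ at $s^\circ$.
The module $\g/(V_a^\circ)^{-1}V_a\cS$ is killed by $\prod\chi_{ij}$, so it is finite over the functions of $s$.
By Nakayama's lemma it is generated by $\cX_a$.
Hence $(V_a^\circ)^{-1}V_aS=I+X_a$ for some $S\in\cS$ and some $X_a(s)\in\cX_a$, and necessarily $S=I$, $X_a=0$ at $s^\circ$.
Then $V_aS$ is a frame, and $(B,X_a,0)$ is the required map to $\cN$.
Uniqueness follows from (i).
\end{proof}

For a fixed type, these families are compatible charts on the set of simple systems of that type, by (ii).
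We call this manifold the \emph{phase space}.
The group $PGL_n$ acts on it freely by conjugation, and the number of accessory parameters is $\sum d_a-2n^2+2$.

\begin{cor}\label{cor:fibre}
Fix $\tau$ near $\tau^\circ$ with $0<|q|<1$.
Consider the monomial type whose Smith exponents at each $b\in D_a\cap\C^*$ are the orders at $b$ of the $\Lambda_{a,i}(\tau)$, and whose models at $0,\infty$ are their leading monomials.
Then $\xi\mapsto B(x;\tau,\xi)$ is a local chart of the phase space of this type.
\end{cor}

\begin{proof}
Simplicity is an open condition.
The germs of $V_a$ at the points $b\in D_a$ are frames for the monomial models, after regrouping blocks.
By Proposition~\ref{prop:family} we obtain an immersion into the phase space, and it remains to compare dimensions.

We have $\chi_{ij}=\ep\varpi/(\Lambda_i/\Lambda_j-1)$.
If the blocks $i,j$ have different monomials at $b$, this function vanishes at $b$ to the order $k_{ij}$ of the monomial model.
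If they have the same monomial, it does not vanish at $b$.
The total number of its zeros in $D_a$ is independent of $\tau$.
So the numbers $d_b$ for $b\in D_a$ add up to $d_a$.
\end{proof}

We shall also use a standard fact: the trivial bundle on $\mathbb P^1$ stays trivial in a holomorphic family, with holomorphically varying trivializations (see \cite{Mal}).
We need it in the following form.

\begin{lem}\label{lem:Birkhoff}
In each of finitely many disjoint discs let a meromorphic matrix $J(x;s)$ be given, holomorphic and invertible near the boundary.
Suppose that a rational matrix $R^\circ$ is holomorphic and invertible outside the discs, and that $R^\circ J(x;s^\circ)^{-1}$ is holomorphic and invertible in each disc.
Then $R^\circ$ extends to a holomorphic family $R(x;s)$ with the same properties.
One may require $R(x_0;s)=R^\circ(x_0)$ at a given point $x_0$ outside the discs.
\end{lem}

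\section{Degeneration of Fuchsian systems}\label{sec:deg}

Let $A^\circ$ be a simple system as in Section~\ref{sec:types}, satisfying (N). Put
\[
\mu_l=\sum_{r_i\ge l}m_i\quad(1\le l\le\max r_i),\qquad
\mu'_l=\sum_{s_j\ge l}m'_j\quad(1\le l\le\max s_j),
\]
and introduce small parameters $e=(e_l)$, $e'=(e'_l)$ with the same ranges of indices.

\begin{thm}\label{thm:deg}
There is a holomorphic family $A(x;e,e',\xi)$ of polynomial matrices of degree at most $N$ through $A^\circ$ with the following properties.
\begin{enumerate}
\item[(1)] For $e=e'=0$, $\xi$ is a local coordinate on the phase space of $A^\circ$.
For generic $(e,e')$, it is a local coordinate on a phase space of Fuchsian systems.
Their spectral type is obtained from that of $A^\circ$ by erasing all parentheses and adding to $S_{\rm div}$ zeros $e_l$ of size $\mu_l$ and zeros $1/e'_l$ of size $\mu'_l$.
\item[(2)] Let $T_{\mathbf n}$ be any translation defined at $A^\circ$.
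There is a holomorphic map $(e,e',\xi)\mapsto(e,e',\tilde\xi)$ from this family to the corresponding family through $T_{\mathbf n}A^\circ$, which is $T_{\mathbf n}$ for $e=e'=0$.
For generic $(e,e')$ it is the Fuchsian translation which has the same vector $\mathbf n$ and fixes the new zeros.
The gauge matrix $R$ is also holomorphic in $(e,e',\xi)$.
\end{enumerate}
In particular, the Fuchsian Lax pair and deformation equation converge to the non-Fuchsian ones as $(e,e')\to0$.
\end{thm}

\begin{proof}
(1) We are in case (D) with $\tau=(e,e')$.
At the zeros $\alpha$ we take the monomial models of $A^\circ$. At $0$ and $\infty$ we take
\begin{equation}\label{eq:modelD}
\Lambda_{0,i}=\theta_i\prod_{l\le r_i}(x-e_l),\qquad
\Lambda_{\infty,j}=\kappa_jx^N\prod_{l\le s_j}(x^{-1}-e'_l).
\end{equation}
Condition (M1) holds with $\pi_\infty=z^N$ and all other $\pi_a=1$.
At $0$, the function $\chi_{ij}$ is a unit times $x\prod_{r_i<l\le r_j}(x-e_l)$, and the situation at $\infty$ is the same.
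So (M2) holds, and the models at $0,\infty$ are non-resonant by (N).

For (F), write $\det A^\circ=x^{\sum m_ir_i}f_0(x)$ and put
\[
f=f_0(x)\prod_l(x-e_l)^{\mu_l}\prod_l(1-e'_lx)^{\mu'_l}.
\]
The values of $f/\det\Lambda_0$ at $0$ and of $f/\det\Lambda_\infty$ at $\infty$ do not depend on $(e,e')$.
They equal $1$ for $e=e'=0$.

Proposition~\ref{prop:family} now gives the family.
For generic $(e,e')$, the numbers $\theta_i\prod_{l\le r_i}(-e_l)$ are non-zero and distinct.
Exactly $\mu_l$ diagonal entries of $\Lambda_0$ vanish at $e_l$, each to first order.
The same holds at $\infty$, so Corollary~\ref{cor:fibre} gives (1).

(2) Let $R^\circ$ realize $T_{\mathbf n}$ at $A^\circ$.
The system $T_{\mathbf n}A^\circ$ is simple.
Indeed, if an invertible constant matrix $G$ commutes with it, then $(R^\circ)^{-1}GR^\circ$ transforms $A^\circ$ into itself.
It is then constant by Lemma~\ref{lem:rigid}, and hence scalar.

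We apply Lemma~\ref{lem:Birkhoff} with the following matrices $J$.
At $0$ and $\infty$ let $M$ be $\bigoplus x^{n_i}I_{m_i}$ and $\bigoplus x^{n'_j}I_{m'_j}$ respectively, and put $J=MV^{-1}$ with $V$ as in Lemma~\ref{lem:gauge}.
Then $\tilde\Lambda$ is \eqref{eq:modelD} with shifted $\theta_i,\kappa_j$ and unchanged $e,e'$.
At the points $q^j\alpha$ with $|j|\le|n_\alpha|+1$, put $k=n_\alpha$ and
\[
J=A(q^{k-1}x)\cdots A(x)\quad(k\ge0),\qquad
J=\bigl(A(q^{-1}x)\cdots A(q^kx)\bigr)^{-1}\quad(k<0).
\]
Then $J^\sigma AJ^{-1}=A(q^kx)$, whose determinant vanishes at $q^{-k}\alpha$.

At the central point, Lemma~\ref{lem:rigid}(i) shows that $R^\circ J^{-1}$ is holomorphic and invertible at $0$ and $\infty$.
Lemma~\ref{lem:rigid}(ii) shows the same along each spiral $\alpha q^{\Z}$.
It also shows that $R^\circ$ itself is holomorphic and invertible on all other spirals.
So $R^\circ$ extends to a family $R$.

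The family $R^\sigma AR^{-1}$ has frames at $0$ and $\infty$ by Lemma~\ref{lem:gauge}.
Near $q^j\alpha$ with $|j|\le|k|$ it equals $(RJ^{-1})^\sigma A(q^kx)(RJ^{-1})^{-1}$, so it has the shifted type there.
Elsewhere it is holomorphic and invertible.
Proposition~\ref{prop:family}(ii) gives the holomorphic map.
On each fibre satisfying (N), this map is a rational gauge transformation with the stated effect on the data, so it is the stated translation.
\end{proof}

\begin{rem}
For $[m,m;\,m-1,1,(m);\,m,m,m]$ there is one parameter $e'_1$, and $\mu'_1=m$.
The Fuchsian type is that of the $q$-matrix $P_{\mathrm{VI}}$, and we recover the degeneration of \cite{K23}.
In general, Corollary~\ref{cor:fibre} also describes the fibres where only some of the $e_l$ vanish: the slope of block $i$ is then $\#\{l\le r_i\mid e_l=0\}$.
So every non-Fuchsian type is reached through a chain of types, each step absorbing one zero into $0$ or $\infty$.
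\end{rem}

\section{Continuous limit}\label{sec:limit}

Let $dY/dx=\cA^\circ Y$ be a simple system with unramified non-resonant singularities.
We use the notation of the appendix: local coordinates $y$ and $w=y-c$, pole orders $k_a$, coefficients $\rho_{l,i}$, classes $v$, and times $t$. Put
\[
K=\max_ak_a,\qquad L=2\cdot K!,\qquad q=1+\delta^L .
\]
Let $q_a=q^{-1}$ if $a=\infty$, and $q_a=q$ otherwise.
The sign $\pm$ is $-$ at $\infty$ and $+$ elsewhere, so that $x\,d/dx=\pm y\,d/dy$.
We are in case (C) with $\tau=(\delta,t)$, and the discs are centred at the poles of $\cA^\circ$ and at $0,\infty$.

\subsection{The linear $q$-difference system}

We use two kinds of local model.

\medskip\noindent
\textbf{Model I} (any $a\in\Sigma$).
Put $c_l=c+(l-1)\delta$ for $1\le l\le k_a$. Define $\beta_{l,i}$ and $\Lambda_i$ by
\begin{equation}\label{eq:modelI}
\sum_l\frac{\beta_{l,i}}{y-c_l}=\sum_l\frac{\rho_{l,i}}{(y-c_1)\cdots(y-c_l)},\qquad
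\Lambda_i=\prod_l\frac{q_a^{\beta_{l,i}}y-c_l}{y-c_l}.
\end{equation}
The number $\beta_{l,i}$ depends only on the class of level $l$ containing $i$.
Moreover $\beta_{l,i}=O(\delta^{1-K})$ and $\sum_l\beta_{l,i}=\rho_{1,i}$.

\medskip\noindent
\textbf{Model II} (an optional alternative at $a=0,\infty$).
For a class $v$ of level $2$ and $i\in v$, put $g_v=\sum_{l\ge2}\rho_{l,i}y^{1-l}$.
Let $o_v$ be its pole order, with $o_v=0$ if $g_v=0$.
Assume that $g_v-g_{v'}$ has a pole of order $\max(o_v,o_{v'})$ whenever $v\neq v'$.
This is automatic in Poincar\'e rank one. Put
\begin{equation}\label{eq:modelII}
\Lambda_i=q_a^{\rho_{1,i}}\bigl(1+(q_a-1)g_v\bigr)\qquad(i\in v).
\end{equation}
At such a point, only the coefficients $\rho_{l,i}$ with $2\le l\le o_v+1$ are used as times.

\begin{lem}\label{lem:models}
These are non-resonant local models and they satisfy {\rm(F)}.
The orders $k_{ij}$ are those defined in the appendix.
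At $\delta=0$ we have $\Lambda=I$ and $\lambda=x\,d\Xi/dx$.
\end{lem}

\begin{proof}
Consider Model I.
Since $L\ge2K$, for each $\beta=\beta_{l,i}$ we have
\[
q_a^\beta-1=O(\delta^{K+1}),\qquad (q_a^\beta-1)/\ep=\pm\beta+O(\delta^2).
\]
A product of two or more factors $q_a^\beta-1$, divided by $\ep$, is $O(\delta^2)$.
All these error terms are holomorphic in $(\delta,t)$.
Write $q_a^\beta y-c_l=(y-c_l)+(q_a^\beta-1)y$, expand the product, and use \eqref{eq:modelI}.
With $\pi=\prod_l(y-c_l)$ we obtain
\[
\pi\lambda_i=\pm y\sum_l\rho_{l,i}\prod_{l'>l}(y-c_{l'})+O(\delta^2).
\]
This proves (M1) and gives the value at $\delta=0$.

For $i\neq j$, the factors with $l>k_{ij}$ are the same in $\Lambda_i$ and $\Lambda_j$.
So $\Lambda_i/\Lambda_j=P_i/P_j$, where $P_i=\prod_{l\le k_{ij}}(q_a^{\beta_{l,i}}y-c_l)$.
The same expansion gives
\[
\frac{P_i-P_j}{\ep y}=\pm\sum_{l\le k_{ij}}(\rho_{l,i}-\rho_{l,j})\prod_{l<l'\le k_{ij}}(y-c_{l'})+O(\delta^2).
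\]
This is a unit, and so is $\varpi/y$.
Hence $\chi_{ij}=\ep\varpi P_j/(P_i-P_j)$ is a unit times $P_j$, which has order $k_{ij}$.

In Model II, (M1) and the value at $\delta=0$ are immediate, with $\pi=y^{\max o_v}$.
If $i,j$ lie in the same class $v$, then $\chi_{ij}=\ep y/(q_a^{\rho_{1,i}-\rho_{1,j}}-1)$ has order $1$.
If $i\in v$ and $j\in v'\neq v$, put $o=\max(o_v,o_{v'})$.
Then $y^o(\lambda_i-\lambda_j)$ is a unit, and $y^{o+1}\Lambda_j$ is holomorphic of order $o+1=k_{ij}$.

In both models, when $k_{ij}=1$ we have $\gamma_\nu\,d\chi_{ij}/dz=(\nu+1)/(\rho_{1,i}-\rho_{1,j})\ne1$ at the central point.
So the models are non-resonant.

Finally, each $\Lambda_{a,i}$ is a rational function with all its zeros and poles in $D_a$.
For $a\ne\infty$ its value at $x=\infty$ is $q^{\rho_{1,i}}$.
Its value at $x=0$ is $1$ for $a\in\C^*$, and $q^{-\rho_{1,i}}$ for $a=\infty$.
By \eqref{eq:Fuchs}, a constant multiple of $\prod_a\det\Lambda_a$ satisfies (F).
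\end{proof}

At $\delta=0$, the systems of type $\Lambda$ are the $B=x\cA$ for which $\cA$ has the formal type $\Xi$, by Lemma~\ref{lem:NF} and the remark after it.
Proposition~\ref{prop:family} gives a family $B(x;\delta,t,\xi)$ through $x\cA^\circ$.

Let $\delta\neq0$ and $|q|<1$, and multiply $A=I+\ep B$ by its scalar denominator to make it polynomial.
Corollary~\ref{cor:fibre} gives the following \emph{rule} for the spectral type.
\begin{itemize}
\item In Model I at $0$ or $\infty$, the classes of level $1$ give $S_0$ or $S_\infty$, with no parentheses.
Every other class $v$ in Model I, of level $l$, gives a zero $y=q_a^{-\beta_{l,i}}c_l$ $(i\in v)$ of size $|v|$.
\item In Model II, a block $i\in v$ contributes $m_i$ to $S_0$ or $S_\infty$, with slope $\max_{v'}o_{v'}-o_v$.
The class $v$ gives $o_v$ zeros of size $|v|$, namely the roots of $1+(q_a-1)g_v$.
\end{itemize}
A zero of size $n$ is a scalar factor and may be dropped.

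The roots in Model II have the form
\begin{equation}\label{eq:root}
b=\delta^{L/o_v}\,b_1(\delta,t),\qquad b_1(0,t)^{o_v}=\mp\rho_{o_v+1,i}\ne0,
\end{equation}
with $b_1$ holomorphic, by the implicit function theorem.

We must check that the zeros listed in the rule are distinct, and that (N) holds for generic $\delta$.
Take two of the zeros, or two leading coefficients with the same slope.
Either their ratio is not $1+O(\delta^2)$, or it is a power of $q$ whose exponent is $\pm(\beta_{l,i}-\beta_{l,j})$ with $k_{ij}\ge l$, or $\pm(\rho_{1,i}-\rho_{1,j})$ with $k_{ij}=1$.
Such an exponent has exact order $\delta^{1-k_{ij}}$, and it equals $\pm(\rho_{1,i}-\rho_{1,j})\notin\Z$ if $k_{ij}=1$.
So the ratio is different from $1$ for small $\delta\neq0$, and it is not identically an integral power of $q$.

\subsection{Convergence of the deformation equations}

Consider the following vector fields $\vartheta$ on the space of times, with step sizes $h$.
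\begin{itemize}
\item[(a)] For $a\in\Sigma\cap\C^*$: $\vartheta=a\,\partial/\partial a$ and $h=-\delta^L$.
\item[(b)] For a class $v$ of level $l\ge2$ in Model I: $\vartheta=\partial/\partial\rho_v$ and $h=(l-1)!\,\delta^{l-1}$.
\item[(c)] For a class $v$ of level $2$ with $g_v\neq0$ in Model II, and one chosen root \eqref{eq:root}: $\vartheta=b_1(0,t)\,\partial/\partial\rho_v$ and $h=\delta^{L/o_v}$.
\end{itemize}
If Model I is used at every point, the $q$-difference system is Fuchsian, and the fields (a), (b) form a basis for all isomonodromic times.
We number the fields as $\vartheta_1,\dots,\vartheta_r$.

\begin{thm}\label{thm:limit}
The holomorphic family $B(x;\delta,t,\xi)$ has the following properties.
\begin{enumerate}
\item[(1)] For $\delta=0$, $\xi$ is a local coordinate on the phase space of the differential systems with times $t$ and with the spectral type and exponents of $\cA^\circ$.
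For generic $\delta$ with $|q|<1$, it is a local coordinate on a phase space of $q$-difference systems whose spectral type is given by the rule above.
The rank and the number of accessory parameters are the same in both cases.
\item[(2)] For each $j$ there is a translation $T_j$, with an integer vector independent of $\delta$, which is a holomorphic map of $(\delta,t,\xi)$ preserving $\delta$. It satisfies
\[
T_j=\mathrm{id}+h_j\mathsf X_j+O(h_j\delta),
\]
where $\mathsf X_j$ is the vector field of the isomonodromic deformation equation \eqref{eq:JMU} along $\vartheta_j$.
Its gauge matrix is $R=I+h_j\Omega_{\vartheta_j}+O(h_j\delta)$ outside the discs.
The maps $T_j$ commute.
\item[(3)] There is $s_0>0$ such that, for $(t,\xi)$ near the central point and integers $\nu_j\ge0$ with $\sum\nu_j|h_j|\le s_0$, we have uniformly
\[
T_1^{\nu_1}\cdots T_r^{\nu_r}(t,\xi)=\exp(\nu_1h_1\mathsf X_1)\cdots\exp(\nu_rh_r\mathsf X_r)(t,\xi)+O(\delta).
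\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) was proved in the previous subsection.
For (2), fix $(\vartheta,h)$ and let $a$ be the singular point concerned.

\emph{Step 1: the translation of the model.}
We find a diagonal rational matrix $M$ such that $M^\sigma\Lambda_aM^{-1}$ is the model with new times $\tilde t$, and
\begin{equation}\label{eq:step}
\tilde t=t+h\vartheta+O(h\delta),\qquad M=I+h\,\vartheta\Xi+O(h\delta)\quad\text{near }\partial D_a .
\end{equation}

In case (a), take $M=\Lambda_a$.
Then $M^\sigma\Lambda_aM^{-1}=\Lambda_a^\sigma$.
Since $y=x/a$, this is the model with $a$ replaced by $a/q$.
Also $M=I+\ep\lambda$ and $\vartheta\Xi=-x\,d\Xi/dx$, which gives \eqref{eq:step}.

In case (b), put $M_i=1$ for $i\notin v$. For $i\in v$ put
\[
n_k=(-1)^{l-k}\binom{l-1}{k-1},\qquad
M_i=\prod_{k=1}^l\ \prod_{\nu=0}^{n_k-1}\bigl(q_a^{\beta_{k,i}+\nu}y-c_k\bigr).
\]
For $n_k<0$, the inner product means the reciprocal of the product over $n_k\le\nu\le-1$.
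The quotient $M_i^\sigma/M_i$ telescopes, and its effect on $\Lambda_i$ is $\beta_{k,i}\mapsto\beta_{k,i}+n_k$ for $k\le l$.
The points $c_k$ are equally spaced, so
\[
\sum_{k=1}^l\frac{n_k}{y-c_k}=\frac{(l-1)!\,\delta^{l-1}}{(y-c_1)\cdots(y-c_l)} .
\]
By \eqref{eq:modelI}, the effect on the times is exactly $\rho_v\mapsto\rho_v+h$.
Near $\partial D_a$ we have $M_i=\prod_k(y-c_k)^{n_k}\,(1+O(\delta^{K+1}))$.
The logarithm of this product is a finite difference of order $l-1$:
\[
\sum_{k=1}^ln_k\log\bigl(w-(k-1)\delta\bigr)=-(l-2)!\,\delta^{l-1}w^{1-l}+O(\delta^l)=h\,\frac{\partial\Xi_i}{\partial\rho_v}+O(h\delta).
\]
This gives \eqref{eq:step}.

In case (c), put $M_i=1-b/y$ for $i\in v$, and $M_i=1$ otherwise.
Then $M_i^\sigma/M_i=1+(q_a-1)b/(q_a(y-b))$.
So $g_v$ is replaced by
\[
g_v+\frac b{q_a}\cdot\frac{1+(q_a-1)g_v}{y-b}=g_v+\frac{h\,b_1(0,t)}y+O(h\delta).
\]
Because $b$ is a root of the numerator, this is again a polynomial in $1/y$ of degree $o_v$ without constant term.
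Since $\partial\Xi_i/\partial\rho_v=-1/y$, we obtain \eqref{eq:step}.

In each case the zeros and leading coefficients are multiplied by powers of $q$ whose exponents do not depend on $\delta$.

\emph{Step 2: the gauge matrix.}
Put $M=I$ at the other points of $\Sigma$.
At each point choose $\varphi$ as in Lemma~\ref{lem:gauge}, a product of numerators and denominators of the $M_i^\sigma$, multiplied by $w^K$.
Take $V$ as in Lemma~\ref{lem:NF}.
At $\delta=0$ we have $M=I$.
So Lemma~\ref{lem:Birkhoff} applies to $J=MV^{-1}$ with $R^\circ=I$.
It gives $R$ with $R(x_0)=I$, and $R=I$ for $\delta=0$.

By Lemma~\ref{lem:gauge}, $R[B]$ is a family of type $\Lambda(\delta,\tilde t)$ with central member $x\cA^\circ$.
Proposition~\ref{prop:family}(ii) gives a holomorphic map $T:\cN\to\cN$ with $B\circ T=R[B]$.
For $\delta\neq0$ this is a translation of the polynomial system.
(In case (a) the scalar denominator also moves. This is absorbed by multiplying $R$ by the scalar $\prod_l(y-c_l)$.)

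\emph{Step 3: the expansion of $R$.}
Write $R=I+\delta^pR_p+O(\delta^{p+1})$ outside the discs, and suppose that $p$ is less than the order of $h$ in $\delta$.
The matrix $RVM^{-1}-V$ is holomorphic in each disc.
By \eqref{eq:step}, its coefficient of $\delta^p$ is $R_pV|_{\delta=0}$.
So $R_p$ extends holomorphically to $\mathbb P^1$.
It vanishes at $x_0$, and hence $R_p=0$.

Therefore $R=I+h\Omega+O(h\delta)$.
The same argument at order $h$ shows that $\Omega-V(\vartheta\Xi)V^{-1}$ is holomorphic in each disc, where $V$ is taken at $\delta=0$.
There $\varphi$ is a unit times a power of $w$ with exponent at least $K$.
Apply the last part of Lemma~\ref{lem:NF} to the differential system with parameters $(t,\xi)$.
It shows that $V=\hat G(I+O(w^{K+1}))$ for a formal series $\hat G$ as in the appendix.
The pole of $\vartheta\Xi$ has order at most $K$, so $\Omega=\Omega_\vartheta$.

\emph{Step 4: the expansion of $T$.}
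Outside the discs,
\[
R[B]=(R^\sigma B+\partial R)R^{-1}=B+h\Bigl(x\frac{\partial\Omega}{\partial x}+[\Omega,B]\Bigr)+O(h\delta).
\]
The coordinates $\xi$ are linear functions of $B$.
Together with \eqref{eq:step}, this gives $T=\mathrm{id}+h\mathsf X+O(h\delta)$ for a holomorphic vector field $\mathsf X$ in $(t,\xi)$ lying over $\vartheta$.
Comparing terms of order $h$ in $B\circ T=R[B]$, we find $\mathsf XB=x\,\partial_x\Omega+[\Omega,B]$ at $\delta=0$.
With $B=x\cA$ this is \eqref{eq:JMU}.

For generic $\delta$ condition (N) holds, so the $T_j$ commute by Lemma~\ref{lem:rigid}.
By continuity they commute for all $\delta$. This proves (2).

(3) Work on a fixed polydisc on which all the $T_j$ and $\mathsf X_j$ are defined.
Since $h_j=O(\delta)$, the map $T_j$ differs from $\exp(h_j\mathsf X_j)$ by at most $C|h_j\delta|$.
The latter map has Lipschitz constant at most $1+C|h_j|$.
Each step moves a point by $O(h_j)$, so for small $s_0$ both orbits stay in the polydisc.
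By induction on the number of steps, the total error is at most $Cs_0e^{Cs_0}|\delta|$.
\end{proof}

\subsection{Examples}

Consider the matrix Painlev\'e systems of \cite{K15}.
We put an irregular point at $\infty$, and a second singular point, if there is one, at $0$.
We use Model II at the irregular points.
There a scalar gauge transformation makes $g_v=0$ for a class consisting of a single block of size $m$.
The rule gives the following table.
\[
\begin{array}{lll}
\text{equation}&\text{differential system}&\text{$q$-difference system}\\ \hline
\text{matrix }P_{\mathrm V}&(m)(m{-}1\ 1),\,mm,\,mm&[m,m;\ m{-}1,1,(m);\ m,m,m]\\
\text{matrix }P_{\mathrm{IV}}&((m))((m{-}1\ 1)),\,mm&[m,m;\ m{-}1,1,((m));\ m,m]\\
\text{matrix }P_{\mathrm{III}}(D_6)&(m)(m{-}1\ 1),\,(m)(m)&[m,(m);\ m{-}1,1,(m);\ m,m]\\
\text{matrix }P_{\mathrm{II}}&(((m)))(((m{-}1\ 1)))&[2m;\ m{-}1,1,(((m)));\ m,m,m]
\end{array}
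\]
Each line has $2m$ accessory parameters, and the Painlev\'e flow is of kind (c).
The first line is the linear system of \cite{K23}.
Up to inversion and a scalar gauge transformation, its translation of kind (a) is the $q$-matrix $P_{\mathrm V}$.
By Theorem~\ref{thm:deg}, the first three lines are degenerations of the spectral type of the $q$-matrix $P_{\mathrm{VI}}$.

For an example with a higher time, take rank two with a single pole of order five at $\infty$, whose leading coefficient has distinct eigenvalues.
This gives a degenerate Garnier system in two variables.
Model I yields the Fuchsian type $[2;\,1,1;\,1,1,1,1,1,1,1,1]$, which has four accessory parameters.
The flows of $\rho_{2,i}$ and $\rho_{3,i}$ are the limits of the translations which shift $(\beta_{1,i},\beta_{2,i},\beta_{3,i})$ by $(-1,1,0)$ and $(1,-2,1)$.
Their step sizes are $\delta$ and $2\delta^2$.

\appendix
\section{The isomonodromic deformation equations}

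We recall the equations of \cite{JMU}.
For the setting with repeated eigenvalues see \cite{KNS,Boa}.
Let $dY/dx=\cA(x)Y$ be a rational system, and let $\Sigma$ consist of its singular points together with $0$ and $\infty$.
At $a\in\Sigma$ put
\[
(y,c)=(x/a,\,1)\ \ (a\in\C^*),\qquad (x,\,0)\ \ (a=0),\qquad (1/x,\,0)\ \ (a=\infty),
\]
and $w=y-c$.
We assume that at each $a$ there is a formal solution $\hat G(w)e^{\Xi}$, where $\hat G$ is an invertible power series and
\[
\Xi=\bigoplus_i\Xi_iI_{m_i},\qquad
\Xi_i=\rho_{1,i}\log w+\sum_{l=2}^{k_a}\rho_{l,i}\frac{w^{1-l}}{1-l},
\]
with the $\Xi_i$ distinct.
For $i\neq j$ let $k_{ij}$ be the largest $l$ with $\rho_{l,i}\ne\rho_{l,j}$.
We assume that $\rho_{1,i}-\rho_{1,j}\notin\Z$ whenever $k_{ij}=1$.
This is what we mean by an \emph{unramified non-resonant} singularity.
The series $\hat G$ is then unique up to a constant block diagonal factor on the right.
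If $0$ or $\infty$ is not singular, we take $k_a=1$ and $\Xi=0$ there.
The residue theorem gives the Fuchs relation
\begin{equation}\label{eq:Fuchs}
\sum_{a\in\Sigma}\sum_im_i\rho_{1,i}=0 .
\end{equation}

Two indices $i\ne j$ belong to the same \emph{class of level $l$} if $k_{ij}<l$.
For a class $v$ of level $l$ put $|v|=\sum_{i\in v}m_i$, and put $\rho_v=\rho_{l,i}$ for any $i\in v$.
The classes of level $1$ are the single indices.
The nested partitions of $n$ formed by the numbers $|v|$ make up the spectral type.

The exponents $\rho_{1,i}$ are kept fixed.
The \emph{times} $t$ are the points $a\in\Sigma\cap\C^*$ and the $\rho_v$ for all classes of level at least $2$.
Fixing the points $0$ and $\infty$ loses nothing, because of M\"obius transformations.

Fix $x_0\notin\Sigma$, and let $\vartheta$ be a vector field on the space of times, acting on functions at fixed $x$.
Let $\Omega_\vartheta$ be the rational matrix which is holomorphic outside $\Sigma$, vanishes at $x_0$, and has at each $a$ the same principal part as $\hat G(\vartheta\Xi)\hat G^{-1}$.
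The isomonodromic deformation equation along $\vartheta$ is
\begin{equation}\label{eq:JMU}
\vartheta\cA=\frac{\partial\Omega_\vartheta}{\partial x}+[\Omega_\vartheta,\cA].
\end{equation}
Other normalizations of $\Omega_\vartheta$ differ from this one by gauge transformations independent of $x$.

\end{document}
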